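\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\St}{\operatorname{St}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sect}[1]{\bigskip\begin{center}\textsc{#1}\end{center}}
\newenvironment{stm}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{pf}{\par\textit{Proof.}\ }{\ \textit{Q.E.D.}\par\medskip}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\begin{center}
\textbf{AN ELEMENTARY PROOF OF NOGUCHI'S THEOREM ON\\
HOLOMORPHIC CURVES IN SEMI-ABELIAN VARIETIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
\textsc{Abstract.}
An entire curve which omits a divisor of a semi-Abelian variety is Zariski dense in a translate of a semi-Abelian subvariety disjoint from that divisor. We derive this theorem of Noguchi, including the logarithmic Bloch--Ochiai theorem, from the \textit{addition formula} for theta functions, Cramer's rule and Harnack's inequality. The proof uses no jet space, no compactification and no lemma on logarithmic derivatives.
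\end{quote}

\sect{Introduction}

Our aim is a short and elementary proof of the following theorem of Noguchi [N98]:

\begin{stm}{Main Theorem}
Let $A$ be a complex semi-Abelian variety, $D\neq0$ a reduced effective algebraic divisor on $A$, and $f:\C\to A\setminus D$ a holomorphic map. Write $X$ for the Zariski closure of $f(\C)$ in $A$.
\begin{enumerate}
\item $X$ is a translate of a semi-Abelian subvariety $B\neq A$, and is disjoint from $D$.
\item If $D$ meets every translate of every semi-Abelian subvariety of positive dimension, then $f$ is constant.
\end{enumerate}
\end{stm}

That $X$ is a translate of a subgroup is the logarithmic Bloch--Ochiai theorem [N81]; for Abelian $A$ see [B26], [O77], [K80], [GG80] and [M96]. We prove this part too. For Abelian $A$ the Main Theorem is Lang's conjecture, settled by Siu--Yeung [SY96]. The proof in [N98] combines their logarithmic Wronskian with projections of jet spaces of jet spaces, and takes its estimates of order functions from [NO90], Chap.\ VI. Dethloff--Lu [DL01] use instead an Ahlfors--Schwarz lemma on logarithmic jet bundles.

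Another route passes through the second main theorem ([NWY02], [SY03], [NWY08]), which is quantitative and so says more. There one projects the jet space of $D$ to find a polynomial in the derivatives of the curve, divides it by an equation of $D$, and estimates the quotient by the lemma on logarithmic derivatives. For non-compact $A$, [NWY02] imposes a boundary condition on $D$, and [NWY08] removes it by constructing a compactification adapted to $D$.

We replace this apparatus by one system of linear equations. Let $F:\C\to\C^n$ lift $f$, and let $\theta$ be a theta function for $D$. In the addition formula
\[
\theta(x+y)\,\theta(x-y)=\sum_{j=1}^d a_j(x)\,b_j(y)
\]
put $x=F(z)$ and $y=F(z+t)-F(z)$, and expand in powers of $t$. This gives linear equations for the $a_j(F(z))$ whose matrix consists of polynomials in $F'(z),F''(z),\dots$. If $f$ is Zariski dense, some maximal minor $W$ is not identically zero. If $f$ also omits $D$, Harnack's inequality and Cramer's rule make the entire function $W^3/\theta(F)$ impossibly small. If $f$ is not Zariski dense, Cramer's rule applies to the equations of $X$ instead, and gives the Bloch--Ochiai part.

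Several ingredients have precedents. The model is Borel's treatment of sums of exponentials [Bo97], and Lemma (2.4) is his growth argument. Dividing a differential polynomial by $\theta(F)$ is the scheme of [NWY02] (which credits an idea of R.~Kobayashi) and of [SY03]; these are the works closest to \S3. Lemma (2.6) is a form of the principle behind Bloch's method and the jet projection method (cf.\ [NW03], \S2), also familiar from differential Galois theory [Ko73]. Lewis [L94] proved Picard's theorem by Harnack's inequality, and Dolce--Zucconi [DZ26] construct Wronskians by translation for compact curves in Abelian varieties. What appears to be new is the use of the addition formula to make the problem linear, together with the Harnack estimate of \S3.

Apart from textbook function theory and algebraic geometry, we use only the classical facts stated at the beginning of \S1.

\sect{\S1. Theta functions and addition formula}

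The letters $c,C,N$ denote positive constants. They may change from line to line, but never depend on the variables $x,y,z,t,r$. Let $A$ be a semi-Abelian variety of dimension $n>0$,
\[
0\to(\C^*)^p\to A\xrightarrow{\ \rho\ }A_0\to0,
\tag{1.1}
\]
with $A_0$ Abelian. The principal bundle $\rho$ is trivial over a non-empty Zariski open subset of $A_0$ ([S88], Chap.\ VII). Connected algebraic subgroups of $A$, and quotients of $A$ by algebraic subgroups, are semi-Abelian. For a Zariski closed $Z\subset A$ we write $\St(Z)=\{a\in A;\ a+Z=Z\}$ for the full stabilizer, an algebraic subgroup. The image of $Z$ in $A/\St(Z)$ is closed, has the same codimension as $Z$, and has trivial stabilizer.

Let $\pi:\C^n\to A$ be the universal covering, with kernel $\Gamma$. We identify functions on $A$ with their pull-backs. The group $\Gamma$ meets the Lie algebra $\C^p$ of $(\C^*)^p$ in $(2\pi i\Z)^p$ and projects onto the lattice $\Lambda$ of $A_0$. Hence $\C^n=\R\Gamma\oplus\R^p$. The projection to $\R^p$ is the real part of a complex linear map $w:\C^n\to\C^p$, which is the identity on $\C^p$. As in [NWY02], \S3, we thus have linear coordinates
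\[
x=(u,w)\in\C^{n-p}\times\C^p,\qquad A_0=\C^{n-p}/\Lambda,\qquad \re w=0\ \text{ on }\Gamma .
\]

We recall three facts about $A_0$ ([Mu70], Chap.\ I). Its meromorphic functions are rational. Each of its divisors pulls back to the divisor of a meromorphic function $\vartheta$ on $\C^{n-p}$ such that
\[
\vartheta(u+\lambda)=\chi(\lambda)\,e^{2H(u,\lambda)+H(\lambda,\lambda)}\,\vartheta(u),\qquad\lambda\in\Lambda,
\tag{1.2}
\]
where $|\chi(\lambda)|=1$ and $H$ is a Hermitian form, linear in its first argument. For given $H$ and $\chi$, the entire solutions of (1.2) form a space of finite dimension.

\begin{stm}{Lemma (1.3)}
Let $D$ be a reduced effective divisor on $A$ with $\St(D)=\{0\}$. There are an entire function $\theta$ with divisor $\pi^*D$ and a function $\psi:\C^n\to\R$ with the following properties.
\begin{enumerate}
\item $\theta(x+y)\theta(x-y)=\sum_{j=1}^d a_j(x)b_j(y)$ with entire functions $a_j,b_j$. The $b_j$ are linearly independent, and $a_j(x)/\theta(x)^2$ and $b_j(y)/(\theta(y)\theta(-y))$ are rational functions on $A$.
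\item For each $x\in\C^n$ there is a complex linear form $L_x$ such that
\[
s_x(y)=\theta(x+y)\,e^{-\psi(x)-L_x(y)}
\]
satisfies $|s_x(y)|\le1$ for $|y|\le1$.
\item $\max_j|a_j(x)|\ge c\,e^{2\psi(x)}$.
\item $\psi(x)\ge c\,|\re x|-C$.
\end{enumerate}
\end{stm}

\textit{Remark.} For Abelian $A$, (i) is classical. A theta function for semi-Abelian $A$ is constructed in [N98], Lemma (2.1); we need an explicit form and construct it anew.

\medskip
\begin{pf}
Trivialize $\rho$ over a Zariski open set. The fiber coordinates are rational functions on $A$, the $j$-th being $e^{w_j}$ times a meromorphic function of $u$. The ring of Laurent polynomials in these coordinates over $\C(A_0)$ is factorial, so one of its elements $\varphi$ defines $D$ on the generic fiber. That is, $D=(\varphi)+\rho^*E$ for some divisor $E$ on $A_0$. Take $\vartheta$ as in (1.2) for $E$. Then $\varphi\vartheta$ has divisor $\pi^*D$, so it is entire, and
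\[
\varphi\vartheta=\sum_{m\in S}e^{m\cdot w}\,\vartheta_m(u),\qquad \vartheta_m\not\equiv0,
\]
with $S\subset\Z^p$ finite. The $\vartheta_m$ are entire, being Fourier coefficients of an entire function. Each term of $\varphi$ is $\Gamma$-periodic and $\re w=0$ on $\Gamma$. Hence each $\vartheta_m$ satisfies (1.2) with the same $H$ and with a multiplier $\chi_m$ of modulus one. Let $\bar m$ be the barycenter of $S$, and set $\theta=e^{-\bar m\cdot w}\varphi\vartheta$. After shifting the indices by $\bar m$ we have
\[
\theta(u,w)=\sum_{m\in S}e^{m\cdot w}\,\vartheta_m(u),\qquad S\subset\R^p,\quad\sum_{m\in S}m=0 .
\]
Write $x=(u,w)$ and $y=(u',w')$, and set
\[
\psi(x)=H(u,u)+\max_{m\in S}\,m\cdot\re w,\qquad L_x(y)=2H(u',u).
\]

(i) Let $\eta_1,\eta_2$ satisfy (1.2) with the form $H$ and multipliers $\chi_1,\chi_2$. Then $\eta_1(u+u')\eta_2(u-u')$ satisfies (1.2) with the form $2H$ both in $u$ and in $u'$, the multipliers being $\chi_1(\lambda)\chi_2(\lambda)$ and $\chi_1(\lambda)\chi_2(-\lambda)$. Thus its equation in either variable does not involve the other.

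Put $\Phi(x,y)=\theta(x+y)\theta(x-y)$. As a function of $y$ it is a linear combination of the products $e^{(m-m')\cdot w'}\vartheta_m(u+u')\vartheta_{m'}(u-u')$. By the observation just made, the functions $\Phi(x,\cdot)$, $x\in\C^n$, span a space $V$ of finite dimension. The same observation for $\eta_1=\eta_2=\vartheta$ shows that $\Phi(x,y)/\theta(x)^2$ is a rational function on $A$ for each fixed $y$, and that $\Phi(x,y)/\Phi(0,y)$ is one for each fixed $x$. Let $b_1,\dots,b_d$ be a basis of $V$, and let $a_j(x)$ be the coordinates of $\Phi(x,\cdot)$. Evaluations at points span the dual of $V$, so each $a_j$ is a finite linear combination of functions $\Phi(\cdot,y)$. This proves (i).

(ii), (iii) By definition
\[
s_x(y)=\sum_{m\in S}\varepsilon_m\,e^{m\cdot w'}\,\vartheta_m(u+u')\,e^{-H(u,u)-2H(u',u)},\qquad\max_m|\varepsilon_m|=1,
\tag{1.4}
\]
where the numbers $\varepsilon_m$ depend on $w$. By (1.2), replacing $u$ by $u+\lambda$ multiplies the $m$-th term by the constant $\chi_m(\lambda)e^{2i\operatorname{Im}H(u,\lambda)}$, of modulus one. So every $s_x$ has the form (1.4) with parameters $(u,(\varepsilon_m))$ in a fixed compact set. No function of this form vanishes identically, because the $e^{m\cdot w'}$ are linearly independent. By continuity in the parameters,
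\[
\max_{|y|\le1}|s_x(y)|\le C,\qquad\max_{|y|\le1}|s_x(y)s_x(-y)|\ge c .
\]
The first inequality gives (ii) after we add a constant to $\psi$. The second gives (iii), since
\[
\sum_j a_j(x)b_j(y)=e^{2\psi(x)}s_x(y)s_x(-y).
\tag{1.5}
\]

(iv) By (1.2), $|\vartheta_m(u)|\le Ce^{H(u,u)}$. If $H(v,v)<0$ for some $v$, Liouville's theorem on the lines $u+\C v$ would give $\vartheta_m\equiv0$. So $H\ge0$. If $H(v,v)=0$, then $H(\cdot,v)=0$, and every $\vartheta_m$ is bounded, hence constant, on these lines. Then $\theta$ is invariant under $\C(v,0)$, and $\St(D)=\{0\}$ forces $v=0$. Thus $H(u,u)\ge c|u|^2$.

Next let $\xi\in\R^p$ satisfy $\max_m m\cdot\xi\le0$. Since $\sum m=0$, all $m\cdot\xi$ vanish. Then $\theta$ is invariant under $\C(0,\xi)$, so $\xi=0$. By homogeneity $\max_m m\cdot\xi\ge c|\xi|$ on $\R^p$, and (iv) follows.
\end{pf}

\sect{\S2. Taylor coefficients and translation invariance}

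Let $f:\C\to A$ be any holomorphic curve, $F:\C\to\C^n$ a lift, and $X$ the Zariski closure of $f(\C)$. By the identity theorem $X$ is irreducible, and the image of every disc is Zariski dense in $X$. Set
\[
g_z(t)=F(z+t)-F(z),
\]
and let $\delta(z)$ be the largest $\delta\in(0,1]$ such that $|g_z(t)|\le1$ for $|t|\le\delta$.

By a \textit{differential polynomial} we mean an entire function which is a polynomial, with constant coefficients, in the components of $F',F'',\dots$. If $b$ is holomorphic near $0\in\C^n$, then by the chain rule each Taylor coefficient of $b(g_z(t))$ at $t=0$, as a function of $z$, is a differential polynomial. Cauchy's estimate gives $|F^{(k)}(z)|\le k!\,\delta(z)^{-k}$ for $k\ge1$, so each differential polynomial $P$ has a bound
\[
|P(z)|\le C\,\delta(z)^{-N}.
\tag{2.1}
\]

\begin{stm}{Lemma (2.2)}
Let $b_1,\dots,b_d$ be holomorphic near $0\in\C^n$. Suppose that for some $z_0$ the germs $b_j(g_{z_0}(t))$ at $t=0$ are linearly independent. Then there are integers $k_1,\dots,k_d\ge0$ and differential polynomials $W\not\equiv0$ and $Q_{ji}$ such that, for all $z\in\C$ and all $\alpha_1,\dots,\alpha_d\in\C$,
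\[
\sum_j\alpha_jb_j(g_z(t))=\sum_{k\ge0}\beta_kt^k
\quad\text{implies}\quad
W(z)\,\alpha_j=\sum_{i=1}^dQ_{ji}(z)\,\beta_{k_i}.
\tag{2.3}
\]
\end{stm}

\begin{pf}
Write $b_j(g_z(t))=\sum_kP_{kj}(z)t^k$, so that $\beta_k=\sum_jP_{kj}(z)\alpha_j$. The matrix $(P_{kj}(z_0))$ has rank $d$; choose independent rows $k_1,\dots,k_d$. Take for $W$ the determinant and for $(Q_{ji})$ the adjugate of the matrix $(P_{k_ij})$.
\end{pf}

\begin{stm}{Lemma (2.4)}
If an entire function $q\not\equiv0$ satisfies
\[
|q(z)|\,e^{c|\re F(z)|}\le C\,\delta(z)^{-N},\qquad z\in\C,
\]
then $F$ is constant.
\end{stm}

\begin{pf}
Let $M(r)$ be the mean of $|\re F|$ over $|z|=r$. Differentiating the Schwarz integral formula, which expresses $F$ by $\re F$, we get
\[
|F^{(k)}(z)|\le\frac{2\,k!\,R\,M(R)}{(R-|z|)^{k+1}},\qquad|z|<R,\quad k\ge1 .
\tag{2.5}
\]
Suppose that $F$ is not constant. Then (2.5) at $z=0$ shows that $r=O(M(r))$ as $r\to\infty$.

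There are arbitrarily large $r$ with $M(r+2/M(r))\le2M(r)$. Otherwise the recursion $r_{j+1}=r_j+2/M(r_j)$, started at a large $r_0$, would give $M(r_j)\ge2^jM(r_0)$, and so a bounded sequence on which the continuous function $M$ is unbounded.

Take such a large $r$, and put $M=M(r)$ and $R=r+2/M\le2r$. By (2.5), $|F'|\le8rM^3$ on $|z|\le r+1/M$. Hence $\delta(z)\ge1/(8rM^3)$ on $|z|=r$. Take logarithms in the hypothesis and average over this circle. The mean of $\log|q|$ is bounded below for $r\ge1$ by Jensen's formula, so
\[
cM\le N\log(8rM^3)+C .
\]
This is impossible for large $r$, since $r=O(M)$.
\end{pf}

\begin{stm}{Lemma (2.6)}
If $\St(X)=\{0\}$, then for every rational function $\varphi$ on $X$ the function $\varphi\circ f$ is a quotient of differential polynomials.
\end{stm}

\begin{pf}
In this proof $x,y$ denote points of $A$. Take an affine open neighborhood $U$ of $0$ in $A$ and a non-empty affine open $X'\subset X$. The closed subset $\{(x,y);\ x+y\in X\}$ of $X'\times U$ is defined by finitely many elements of $\C[X']\otimes\C[U]$. These involve only finitely many functions $b_1,\dots,b_d\in\C[U]$. So for every $x\in X'$ the set
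\[
Y_x=(X-x)\cap U
\]
is cut out in $U$ by the linear combinations of the $b_j$ which vanish on it.

Let $l$ be the maximum, over $x\in X'$, of the dimension of the span of the restrictions $b_j|Y_x$. After renumbering the $b_j$, we find $x_1,\dots,x_l\in X$ such that the conditions
\[
x_1-x,\dots,x_l-x\in U,\qquad\det\bigl(b_i(x_k-x)\bigr)_{1\le i,k\le l}\neq0
\]
hold for some $x\in X'$. Shrink $X'$ so that they hold for all $x\in X'$. Then $b_1,\dots,b_l$ restrict to a basis of that span, and
\[
b_j=\sum_{i=1}^l\gamma_{ij}(x)\,b_i\quad\text{on }Y_x,\qquad l<j\le d .
\tag{2.7}
\]
Evaluation at the points $x_k-x$ shows that the $\gamma_{ij}$ are regular functions on $X'$.

The relations (2.7) span all linear relations among the $b_j|Y_x$. Therefore the numbers $\gamma_{ij}(x)$ determine $Y_x$. They determine its closure, which is $X-x$ because $0\in Y_x$ and $X$ is irreducible. Since $\St(X)=\{0\}$, they determine $x$. An injective morphism of complex varieties is birational onto the closure of its image, so the $\gamma_{ij}$ generate the field $\C(X)$.

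If $f(z)\in X'$, the arc $\pi(g_z(t))=f(z+t)-f(z)$, with $t$ small, is Zariski dense in $Y_{f(z)}$. Hence Lemma (2.2) applies to $b_1,\dots,b_l$. Fix $j>l$ and take $\alpha_i=\gamma_{ij}(f(z))$ in (2.3). By (2.7) the $\beta_k$ are the Taylor coefficients of $b_j(g_z(t))$, which are differential polynomials. Thus $W\cdot(\gamma_{ij}\circ f)$ is a differential polynomial for all $i,j$, and the assertion follows.
\end{pf}

\begin{stm}{Proposition (2.8)}
$X$ is a translate of a semi-Abelian subvariety of $A$.
\end{stm}

\begin{pf}
It suffices to show that the induced curve in $A/\St(X)$ is constant. For then $X$ is a coset of $\St(X)$, and this group is connected because $X$ is irreducible. So we may assume that $\St(X)=\{0\}$ and $\dim A>0$, and must prove that $f$ is constant.

As $A$ is quasi-projective, there are finitely many prime divisors whose intersection is $\{0\}$. A translation preserving their union permutes them, and so fixes $0$. Thus their union has trivial stabilizer. Let $D'$ be a translate of it with $f(0)\notin D'$, and apply Lemma (1.3) to $D'$.

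The rational functions $a_j/\theta^2$ are regular outside $D'$, so they restrict to rational functions on $X$. By Lemma (2.6),
\[
a_j(F)/\theta(F)^2=P_j/P_0,\qquad1\le j\le d,
\]
with differential polynomials $P_j$ and $P_0\not\equiv0$. Put $q=P_0/\theta(F)^2\not\equiv0$, so that $q\,a_j(F)=P_j$. By Lemma (1.3), (iii), the $a_j(F)$ have no common zero. Hence $q$ is entire, and by (2.1)
\[
c\,|q|\,e^{2\psi(F)}\le\max_{1\le j\le d}|P_j|\le C\,\delta^{-N}.
\]
By Lemma (1.3), (iv), and Lemma (2.4), $F$ is constant.
\end{pf}

\sect{\S3. Proof of Main Theorem}

\begin{stm}{Proposition (3.1)}
A holomorphic curve $f:\C\to A$ with Zariski dense image meets every non-zero reduced effective divisor $D$ on $A$.
\end{stm}

\begin{pf}
Suppose that $f$ omits $D$. The induced curve in $A/\St(D)$ is Zariski dense and omits the non-zero divisor $D/\St(D)$. So we may assume that $\St(D)=\{0\}$. We still have $\dim A>0$, and $f$ is not constant.

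Apply Lemma (1.3) to $D$, and keep the notation of \S2. By (i) of that lemma, the zeros of a non-trivial linear combination of the $b_j$ lie over a proper algebraic subset of $A$. Since $f-f(0)$ is Zariski dense, the functions $b_j(g_0(t))$ are linearly independent. Let $W\not\equiv0$ be given by Lemma (2.2).

Fix $z\in\C$, and put $x=F(z)$ and $\delta=\delta(z)$. The function $s_x(g_z(t))$ is $\theta(F(z+t))$ times an exponential, so it has no zeros. By Lemma (1.3), (ii), the harmonic function $-\log|s_x(g_z(t))|$ is non-negative on $|t|\le\delta$. Harnack's inequality gives
\[
|s_x(g_z(t))|\le|s_x(0)|^{1/3},\qquad|t|\le\delta/2 .
\]
On this disc also $|s_x(-g_z(t))|\le1$. Hence by (1.5)
\[
\Bigl|\sum_ja_j(x)\,b_j(g_z(t))\Bigr|\le e^{2\psi(x)}|s_x(0)|^{1/3},\qquad|t|\le\delta/2 .
\]
By Cauchy's estimate, the $k$-th Taylor coefficient of this sum is bounded by $(2/\delta)^k$ times the right side. Now (2.3) with $\alpha_j=a_j(x)$, and (2.1) for the $Q_{ji}$, give
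\[
|W(z)|\,\max_j|a_j(x)|\le C\,\delta^{-N}e^{2\psi(x)}|s_x(0)|^{1/3}.
\]
Use Lemma (1.3), (iii), to cancel $e^{2\psi(x)}$, and take cubes. Since $s_x(0)=\theta(x)e^{-\psi(x)}$, we obtain
\[
\left|\frac{W(z)^3}{\theta(F(z))}\right|e^{\psi(F(z))}\le C\,\delta(z)^{-N},\qquad z\in\C .
\]
The function $q=W^3/\theta(F)$ is entire and not identically zero. By Lemma (1.3), (iv), and Lemma (2.4), $F$ is constant, which we had excluded.
\end{pf}

Now let $A$, $D$, $f$ and $X$ be as in the Main Theorem. By Proposition (2.8), $X=f(0)+B$ for a semi-Abelian subvariety $B$. Since $D$ is locally given by one equation and $X\not\subset D$, the set $X\cap D$ is either empty or of pure codimension one in $X$. In the second case the Zariski dense curve $f-f(0)$ in $B$ would omit the non-zero divisor $(X\cap D)-f(0)$, contrary to Proposition (3.1). Hence $X\cap D=\emptyset$, and $B\neq A$ because $D\neq0$. This is (i). Under the hypothesis of (ii) it follows that $\dim B=0$, so $f$ is constant. \textit{Q.E.D.}

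\medskip
\textit{Example.} Let $A=\C^*$ and $D=\{1\}$. We may take $\theta(x)=e^{x/2}-e^{-x/2}$ and $\psi(x)=\frac12|\re x|+C$. The addition formula reads
\[
\theta(x+y)\theta(x-y)=2\cosh x-2\cosh y .
\]
With $b_1=1$, $b_2=\cosh y$ and $(k_1,k_2)=(0,2)$ we find $W=(F')^2/2$. The proof of Proposition (3.1) then becomes a proof of Picard's little theorem.

\sect{References}

\begingroup\small
\begin{list}{}{\setlength{\leftmargin}{5em}\setlength{\labelwidth}{4.5em}\setlength{\itemsep}{0pt}}
\item[{[B26]}] A. Bloch, Sur les syst\`emes de fonctions uniformes satisfaisant \`a l'\'equation d'une vari\'et\'e alg\'ebrique dont l'irr\'egularit\'e d\'epasse la dimension, J. Math.\ Pures Appl.\ \textbf{5} (1926), 19--66.
\item[{[Bo97]}] \'E. Borel, Sur les z\'eros des fonctions enti\`eres, Acta Math.\ \textbf{20} (1897), 357--396.
\item[{[DL01]}] G.-E. Dethloff and S. S.-Y. Lu, Logarithmic jet bundles and applications, Osaka J. Math.\ \textbf{38} (2001), 185--237.
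\item[{[DZ26]}] P. Dolce and F. Zucconi, Uniform bounds for singularities of curves in abelian varieties, preprint, 2026, arXiv:2612.13526.
\item[{[GG80]}] M. Green and P. Griffiths, Two applications of algebraic geometry to entire holomorphic mappings, The Chern Symposium 1979, pp.\ 41--74, Springer, New York, 1980.
\item[{[K80]}] Y. Kawamata, On Bloch's conjecture, Invent.\ Math.\ \textbf{57} (1980), 97--100.
\item[{[Ko73]}] E. R. Kolchin, Differential Algebra and Algebraic Groups, Academic Press, New York, 1973.
\item[{[L94]}] J. L. Lewis, Picard's theorem and Rickman's theorem by way of Harnack's inequality, Proc.\ Amer.\ Math.\ Soc.\ \textbf{122} (1994), 199--206.
\item[{[M96]}] M. McQuillan, A new proof of the Bloch conjecture, J. Algebraic Geom.\ \textbf{5} (1996), 107--117.
\item[{[Mu70]}] D. Mumford, Abelian Varieties, Oxford University Press, London, 1970.
\item[{[N81]}] J. Noguchi, Lemma on logarithmic derivatives and holomorphic curves in algebraic varieties, Nagoya Math.\ J. \textbf{83} (1981), 213--233.
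\item[{[N98]}] J. Noguchi, On holomorphic curves in semi-Abelian varieties, Math.\ Z. \textbf{228} (1998), 713--721; arXiv:math/9604223.
\item[{[NO90]}] J. Noguchi and T. Ochiai, Geometric Function Theory in Several Complex Variables, Transl.\ Math.\ Monogr.\ \textbf{80}, Amer.\ Math.\ Soc., Providence, 1990.
\item[{[NW03]}] J. Noguchi and J. Winkelmann, A note on jets of entire curves in semi-Abelian varieties, Math.\ Z. \textbf{244} (2003), 705--710.
\item[{[NWY02]}] J. Noguchi, J. Winkelmann and K. Yamanoi, The second main theorem for holomorphic curves into semi-Abelian varieties, Acta Math.\ \textbf{188} (2002), 129--161.
\item[{[NWY08]}] J. Noguchi, J. Winkelmann and K. Yamanoi, The second main theorem for holomorphic curves into semi-Abelian varieties II, Forum Math.\ \textbf{20} (2008), 469--503.
\item[{[S88]}] J.-P. Serre, Algebraic Groups and Class Fields, Springer, New York, 1988.
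\item[{[SY96]}] Y.-T. Siu and S.-K. Yeung, A generalized Bloch's theorem and the hyperbolicity of the complement of an ample divisor in an Abelian variety, Math.\ Ann.\ \textbf{306} (1996), 743--758.
\item[{[SY03]}] Y.-T. Siu and S.-K. Yeung, Addendum to ``Defects for ample divisors of abelian varieties, Schwarz lemma, and hyperbolic hypersurfaces of low degrees'', Amer.\ J. Math.\ \textbf{125} (2003), 441--448.
\end{list}
\endgroup

\end{document}
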